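\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Spin Squeezing in the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We minimize the spin squeezing parameter of the Ising model over all coupling constants, times and squeezing directions. For nearest neighbour couplings on the chain and on the honeycomb, square, diamond and hypercubic lattices the minimum is found exactly: dimerization is optimal in one dimension, and homogeneous couplings are optimal in the other cases. For $N$ spins with unrestricted couplings the minimum is $\frac12(3/N)^{2/3}+\frac{3}{2N}+O(N^{-4/3})$, so that no Ising Hamiltonian improves on one-axis twisting to this accuracy. With at most $d$ neighbours per spin, $1\ll d\ll N^{2/3}$, the minimum is asymptotically $C/d$ with $C\approx3.711$. The one-axis twisting value is reached asymptotically if and only if $d\gg N^{2/3}$.
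\end{abstract}

\maketitle

\section{Introduction}

Quantum correlations among $N$ two-level atoms can reduce the projection noise in Ramsey spectroscopy. In terms of the collective spin $J_\alpha=\frac12\sum_i\sigma_{\alpha,i}$, the gain is measured by the parameter of Wineland {\it et al.} \cite{Wineland},
\begin{equation}
\xi^2=\frac{N(\Delta J_\perp)^2}{\langle\vec J\,\rangle^2},
\end{equation}
where $J_\perp$ is a component orthogonal to the mean spin. A value $\xi^2<1$ also certifies entanglement \cite{Duan}. Kitagawa and Ueda found that one-axis twisting, i.e., an Ising interaction of equal strength between all pairs, gives $\xi^2\simeq\frac12(3/N)^{2/3}$ \cite{Kitagawa}. Squeezing by Ising interactions of shorter range was proposed for optical lattices \cite{SM,Gil}, and it has been observed with Rydberg-dressed atoms \cite{Hines,Eckner}.

In 2001 Wang, S\o rensen and M\o lmer \cite{WSM} calculated $\xi^2$ for an Ising chain with arbitrary nearest neighbour couplings. For a fixed squeezing direction they found that a dimerized chain performs better than a homogeneous one, and they asked whether this persists in higher dimensions and for long-range interactions.

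Exact correlation functions are now known for every Ising coupling matrix \cite{Worm,FF13}, and the squeezing has been evaluated for many particular ones \cite{Xue,FF16,Nguyen}. Two of these studies are closest to the present work. Foss-Feig {\it et al.} \cite{FF16} obtained the scaling with $N$ for power law couplings from a diagrammatic expansion. They identified two limiting effects, the spread of the local fields and the correlation of two spins through three others. Nguyen and Truong \cite{Nguyen} recently derived an approximate formula for the best squeezing of a given array, assuming weak bonds and few shared neighbours. These results describe given couplings, and they do not bound what other couplings, possibly strong or of mixed signs, could achieve. A separate line of work improves the squeezing on lattices and sparse graphs with exchange interactions or transverse fields \cite{Perlin,Kuriyattil,Solfanelli,Li}, which lie outside the Ising model.

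In this paper we optimize over the whole coupling matrix, and we answer the question of Ref.~\cite{WSM}. In Section \ref{general} the noise is written as a sum of squares. In Section \ref{lattice} we find the exact optimum on lattices with nearest neighbour coupling, Eqs.~(\ref{latticebound}) and (\ref{xd}). In Section \ref{long} we prove that the Kitagawa-Ueda limit, with its constant and its first correction, holds for every Ising Hamiltonian, Eq.~(\ref{KU}), and we treat couplings of finite range. In Section \ref{degree} we determine the optimum when only the number of neighbours is limited, Eq.~(\ref{final}).

\section{Collective noise for general Ising couplings}
\label{general}

Consider the Hamiltonian
\begin{equation}
H=\frac\hbar4\sum_{i<j}\chi_{ij}\,\sigma_{x,i}\sigma_{x,j}
\end{equation}
with arbitrary real $\chi_{ij}=\chi_{ji}$ and $\chi_{ii}=0$. Two spins are neighbours, $i\sim j$, if $\chi_{ij}\ne0$. As in Ref.~\cite{WSM} all spins initially point along $z$, and we study $J_\phi=J_x\cos\phi+J_y\sin\phi$. Time enters only through the angles $\theta_{ij}=\chi_{ij}t/2$, so a bound for all angles is a bound for all times, also if the couplings depend on time. The word optimum will refer to the infimum of $\xi^2$ over $\phi$ and over the allowed $\theta_{ij}$ with nonzero mean spin. By continuity we may assume in proofs of lower bounds that $\sin\phi$ and all $\cos\theta_{ij}$ are nonzero. We write
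\begin{equation}
\tau_{ij}=\tan\theta_{ij},\qquad c_i=\prod_j\cos\theta_{ij},\qquad y_i=c_i^2,\qquad K_i=\sum_j\tau_{ij}c_j,
\end{equation}
and a bar denotes an average over the $N$ sites.

With $h_i=\sum_j\theta_{ij}\sigma_{x,j}$, the Heisenberg operators are $\sigma_{x,i}(t)=\sigma_{x,i}$ and
\begin{equation}
\sigma_{y,i}(t)=\sigma_{y,i}\cos h_i-\sigma_{z,i}\sin h_i,\qquad
\sigma_{z,i}(t)=\sigma_{z,i}\cos h_i+\sigma_{y,i}\sin h_i .
\end{equation}
Let $|A\rangle$ be the state in which the spins in the set $A$ are flipped, so that $|\emptyset\rangle$ is the initial state. Expanding the product over $j$ in $e^{{\rm i}h_i}$ gives
\begin{equation}
e^{{\rm i}h_i}|\emptyset\rangle=\sum_A{\rm i}^{|A|}w_i(A)|A\rangle,\qquad
w_i(A)=c_i\prod_{j\in A}\tau_{ij},\qquad \sum_Aw_i(A)^2=1 .
\end{equation}
The even sets belong to $\cos h_i$ and the odd sets to ${\rm i}\sin h_i$. Since $\sigma_{y,i}|\emptyset\rangle={\rm i}\sigma_{x,i}|\emptyset\rangle$, we obtain
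\begin{equation}
2J_y(t)|\emptyset\rangle=\sum_{|A|\ {\rm odd}}(-1)^{(|A|-1)/2}\,[\,{\rm i}I(A)-R(A)\,]\,|A\rangle ,
\end{equation}
where
\begin{equation}
R(A)=\sum_{i\notin A}w_i(A),\qquad I(A)=\sum_{i\in A}w_i(A\setminus\{i\}).
\end{equation}
In particular $R(\{i\})=K_i$ and $I(\{i\})=c_i$. We also have $2J_x|\emptyset\rangle=\sum_i|\{i\}\rangle$, $\langle J_x\rangle=\langle J_y\rangle=0$ and $\langle J_z\rangle=N\bar c/2$. The variance of $J_\phi$ is the squared norm of $J_\phi(t)|\emptyset\rangle$, and hence
\begin{align}
\bar c^{\,2}\xi^2&=\overline{(\cos\phi-K\sin\phi)^2}+W\sin^2\phi,\label{exact}\\
W&=\frac1N\sum_{|A|=1,3,\dots}I(A)^2+\frac1N\sum_{|A|=3,5,\dots}R(A)^2 .\label{W}
\end{align}
This is a rearrangement of the known solution \cite{Worm,FF13}. It is useful here because every term is nonnegative, whatever the signs of the couplings.

When the squares in Eq.~(\ref{W}) are expanded, the diagonal terms add up to $\bar b$, where
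\begin{equation}
b_i=\sum_{|A|\neq1}w_i(A)^2=1-y_i\sum_j\tau_{ij}^2 .
\end{equation}
A cross term between spins $i$ and $j$ occurs in $R(A)^2$ only if $A$ consists of at least three of their common neighbours. It occurs in $I(A)^2$ only if $i\sim j$ and $A\setminus\{i,j\}$ consists of an odd number of their common neighbours. For a homogeneous ring with $N\ge4$ there are no cross terms, and at $\phi=\pi/4$ we recover $\xi^2=(1-\sin\chi t+\frac14\sin^2\chi t)/\cos^4(\chi t/2)$ \cite{SM,WSM}.

Our upper bounds will come from homogeneous couplings on graphs where every spin has exactly $d$ neighbours. Let $\tau_{ij}=\tau$ on all bonds, put $s=d\tau^2$, and let $r_{ij}$ be the number of common neighbours of $i$ and $j$. Then $1/y=(1+\tau^2)^d\le e^s$ and $K^2=dsy$. Counting the cross terms with $\binom rm\le r^m/m!$ gives
\begin{equation}
\frac Wy\le e^s-s+\frac1N\sum_{i\ne j}\left[\sinh(r_{ij}\tau^2)-r_{ij}\tau^2\right]+\frac{\tau^2}N\sum_{i\sim j}\sinh(r_{ij}\tau^2),
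\end{equation}
where the sums run over ordered pairs. We choose $\cot\phi=K$, and we use $\sinh v-v\le\frac16v^3\cosh s$ and $\sinh v\le v\cosh s$ for $0\le v\le s$. This yields
\begin{equation}
\xi^2\le\frac{e^s}{ds}\left[e^s-s+\left(\frac{s^3\Gamma}6+s^2\Big(\frac\Gamma d\Big)^{1/3}\right)\cosh s\right],\qquad
\Gamma=\frac1N\sum_{i\ne j}\Big(\frac{r_{ij}}d\Big)^3,
\label{upper}
\end{equation}
where H\"older's inequality was applied to the sum over bonds. Since $r_{ij}\le d$ and $\sum_jr_{ij}\le d^2$, we always have $\Gamma\le d$.

\section{Lattices with nearest neighbour coupling}
\label{lattice}

Consider now a graph in which each spin has at most $d$ neighbours, there are no triangles, and no two spins have three common neighbours. Examples are the chain and the honeycomb, square, diamond and hypercubic lattices, with open boundaries or sufficiently large periods, and with any pattern of vacancies. All cross terms vanish, so $W=\bar b$ for arbitrary couplings. The lower bound below uses only $W\ge\bar b$. It therefore also holds on {\it every} graph with at most $d$ neighbours per spin if $0\le\theta_{ij}\le\pi/2$, since all $w_i(A)$ are then nonnegative.

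We shall reduce the optimization to a problem for one spin and its $d$ bonds. For $\vec\tau=(\tau_1,\dots,\tau_d)$ define
\begin{equation}
G(x,\vec\tau)=(P-x)(P-Q-x)-xL^2,\qquad
P=\prod_j(1+\tau_j^2),\quad Q=\sum_j\tau_j^2,\quad L=\sum_j\tau_j .
\end{equation}
Since $P-Q\ge1$, the quadratic $G$ is positive at $x=0$, decreasing for $x\le P-Q$, and nonpositive at $x=P-Q$. Let $X(\vec\tau)$ be its smaller zero, and let $x_d$ be the infimum of $X$ over all $\tau_j\ge0$. A single bond $\tau_1=\tan\theta$ gives $X=1/(1+\sin\theta)$, so $x_d\le\frac12$. By definition $G(x_d,\vec\tau)\ge0$.

Put $x=x_d$ and apply this inequality to the numbers $|\tau_{ij}|$ at site $i$, for which $P=1/y_i$. Multiplication by $y_i^2$ gives
\begin{equation}
(1-xy_i)(b_i-xy_i)\ge x\Big(y_i\sum_j|\tau_{ij}|\Big)^2,
\end{equation}
where both factors on the left are positive. We take square roots and average over the sites. By the Cauchy-Schwarz inequality and $y_i+y_j\ge2|c_ic_j|$,
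\begin{equation}
\sqrt{(1-x\bar y)(\bar b-x\bar y)}\ \ge\ \frac{\sqrt x}N\sum_{i,j}y_i|\tau_{ij}|\ \ge\ \frac{\sqrt x}N\Big|\sum_{i,j}c_i\tau_{ij}c_j\Big|=\sqrt x\,\big|\overline{cK}\big| .
\end{equation}
Let $v_c=\bar y-\bar c^{\,2}$ and $v_K=\overline{K^2}-\bar K^2$, and put $\lambda=x\bar c^{\,2}$. Then $1-\lambda=(1-x\bar y)+xv_c$ and $\bar b+v_K-\lambda\ge(\bar b-x\bar y)+v_K$. A second use of the Cauchy-Schwarz inequality gives
\begin{equation}
\sqrt{(1-\lambda)(\bar b+v_K-\lambda)}\ \ge\ \sqrt x\left(\big|\overline{cK}\big|+\sqrt{v_cv_K}\right)\ \ge\ \sqrt x\,|\bar c\bar K|=\sqrt\lambda\,|\bar K| ,
\label{det}
\end{equation}
since $|\overline{cK}-\bar c\bar K|\le\sqrt{v_cv_K}$. According to Eq.~(\ref{exact}), $\bar c^{\,2}\xi^2-\lambda$ is at least the quadratic form in $(\cos\phi,\sin\phi)$ with the matrix
\begin{equation}
\begin{pmatrix}1-\lambda&-\bar K\\-\bar K&\ \bar K^2+v_K+\bar b-\lambda\end{pmatrix}.
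\label{matrix}
\end{equation}
Its first entry is positive, and its determinant $(1-\lambda)(\bar b+v_K-\lambda)-\lambda\bar K^2$ is nonnegative by Eq.~(\ref{det}). We conclude that
\begin{equation}
\xi^2\ge x_d
\label{latticebound}
\end{equation}
for all $N$, all couplings, all times and all directions.

Suppose next that every spin has exactly $d$ neighbours, that there are no cross terms, and that $\tau_{ij}=\tau$ on all bonds. The quadratic form is then exact for any $x$, and the determinant of (\ref{matrix}) is $y^2G$. The best direction thus gives
\begin{equation}
\xi^2=X(\tau,\dots,\tau).
\label{homog}
\end{equation}

\subsection{Dimerized and random chains}

For $d=2$ and $p=\tau_1\tau_2$ we have $P=1+Q+p^2$ and $L^2=Q+2p$, and therefore
\begin{equation}
G(\tfrac12,\vec\tau)=(p-\tfrac12)^2+p^4+Qp^2>0 .
\end{equation}
Hence $x_2=\frac12$. No open chain, and no ring with $N\ge4$, can have $\xi^2<\frac12$, whether its couplings are periodic, random or individually designed. For even $N$ the fully dimerized chain of Ref.~\cite{WSM} approaches $\frac12$ as $\theta\to\pi/2$, so it is optimal among all chains.

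\subsection{Lattices in two or more dimensions}

For $d\ge3$ we have $x_d<\frac12$, since three bonds with $\tau_j^2=\frac16$ give $G(\frac12,\vec\tau)=\frac{235}{216}\cdot\frac{127}{216}-\frac34<0$.

The infimum is attained. To see this, suppose $X(\vec\tau)\le x_0<\frac12$, and let $\tau_1\ge\tau_2$ be the two largest entries. Then $G(x_0,\vec\tau)\le0$ implies
\begin{equation}
\tfrac12+\tau_1^2\tau_2^2\le x_0(1+d\tau_2/\tau_1)^2 .
\end{equation}
The right hand side is bounded, so $\tau_1\to\infty$ would force $\tau_2\to0$ and then $\frac12\le x_0$. Thus the set $X\le x_0$ is compact.

We now show that all entries of a minimizer are equal. Put $x=x_d$, $U=P-x$ and $V=P-Q-x$. Changing signs in a nonnegative $\vec\tau$ cannot increase $L^2$, so $G(x,\cdot)\ge0$ on all of $\mathbb R^d$. At the minimizer both $G$ and its gradient therefore vanish,
\begin{equation}
UV=xL^2,\qquad \frac{\tau_j}{1+\tau_j^2}\,P(U+V)=U\tau_j+xL .
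\label{stationary}
\end{equation}
Since $X(\vec0)=1$ we have $L>0$, and hence all $\tau_j>0$. Relabel so that $\tau_1$ is the smallest entry, and assume $\tau_2>\tau_1$. Write $a=\tau_1+\tau_2$, $p=\tau_1\tau_2$ and $\Pi=\prod_{j\ge3}(1+\tau_j^2)$. We subtract the equations for $j=1$ and $j=2$, first as they stand and then after division by $\tau_j$, and find
\begin{equation}
\Pi(U+V)(1-p)=U,\qquad \Pi(U+V)\,ap=xL .
\end{equation}
In particular $p<1$. With $\eta=p/(1-p)$ and $\omega=V/U$, these relations and $UV=xL^2$ give
\begin{equation}
\Pi=\frac{1+\eta}{1+\omega},\qquad V=La\eta,\qquad x=\frac{a^2\eta^2}\omega .
\label{three}
\end{equation}
As $\Pi\ge1$ we have $\omega\le\eta$, so that $\omega/(1+\omega)\le p\le\tau_1a$. Moreover $\Pi\ge1+\sum_{j\ge3}\tau_j^2\ge1+\tau_1(L-a)$. Hence
\begin{equation}
L-a\le\frac{\eta-\omega}{\tau_1(1+\omega)}\le\frac{a(\eta-\omega)}\omega .
\end{equation}
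This says $L\le a\eta/\omega$, which by Eq.~(\ref{three}) means $V\le x$. But $V\ge1-x>x$, and we have a contradiction.

The minimizer is thus homogeneous, and solving $G=0$ gives
\begin{equation}
x_d=\min_{\tau>0}\left[B-\sqrt{B^2-P(P-d\tau^2)}\right],\qquad
P=(1+\tau^2)^d,\quad B=P+\tfrac12d(d-1)\tau^2\qquad(d\ge3).
\label{xd}
\end{equation}
By Eqs.~(\ref{latticebound}) and (\ref{homog}), this is the exact optimum over all nearest neighbour couplings on the periodic lattices listed above, and homogeneous couplings attain it. The values are $x_3\approx0.46$ (honeycomb), $x_4\approx0.41$ (square and diamond) and $x_6\approx0.33$ (simple cubic). On these lattices neither dimerization nor any other modulation of the bonds can improve the squeezing.

\section{Ising model with long-range couplings}
\label{long}

When spins share many neighbours, couplings of different signs can cancel in $R(A)$ and $I(A)$, and we can no longer rely on $W\ge\bar b$. We shall see that the symmetry $\tau_{ij}=\tau_{ji}$ protects one weighted sum of the $R(A)$ from such cancellations.

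Call three spins a {\it linked triple} if they have a common neighbour. Assume that each spin has at most $d$ neighbours and belongs to at most $n^2/2$ linked triples, where
\begin{equation}
n^{2/3}\le d\le n .
\label{nd}
\end{equation}
The couplings are otherwise arbitrary. We take $n$ large, and the constants implied by $O(\cdot)$ in the derivation of Eq.~(\ref{master}) are absolute. We use the notation
\begin{equation}
k=\cot\phi,\quad \delta_i=K_i-k,\quad \Delta^2=\overline{\delta^2},\quad M_m=\overline{y^m},\quad
\epsilon=\frac\Delta{|\bar c|},\quad \rho=\frac{\sqrt{M_1}}{|\bar c|}\ge1,
\end{equation}
in which Eq.~(\ref{exact}) reads
\begin{equation}
(1+k^2)\xi^2=\epsilon^2+W/\bar c^{\,2}.
\label{exactk}
\end{equation}

Put $z_{ij}=\tau_{ij}c_j$ and $c_A=\prod_{j\in A}c_j$, and let $e_{m,i}$ be the elementary symmetric polynomial of degree $m$ in $z_{i1},\dots,z_{iN}$. The definitions of $R$ and $I$ give the sum rules
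\begin{equation}
\sum_{|A|=m}R(A)c_A=N\,\overline{c\,e_m},\qquad \sum_{|A|=m+1}I(A)c_A=N\,\overline{y\,e_m}.
\label{sumrule}
\end{equation}
Here $e_{1,i}=K_i$, which must be close to $k$ at most sites if $\xi^2$ is to be small.

We need some estimates which hold for bonds of any strength. Let $u_i=-\ln y_i$ and $q_i=\sum_jz_{ij}^2$. Since $c_j$ contains the factor $\cos\theta_{ij}$,
\begin{equation}
|z_{ij}|\le|\sin\theta_{ij}|,\qquad q_i\le\sum_j\sin^2\theta_{ij}\le u_i,\qquad K_i^2\le du_i .
\label{basic}
\end{equation}
As $|c_i|=e^{-u_i/2}$, it follows that $|c_i|q_i\le1$ and $|c_iK_i|\le\sqrt d$. From $y_j\sum_i\tau_{ij}^2\le1$ we get $\bar q\le1$. Using also $2y_iy_j\le y_i^2+y_j^2$ we get $\overline{yq}\le M_1$. Hence $\overline{|c|q}\le\sqrt{M_1}$.

Newton's identity for $e_3$ can be written as
\begin{equation}
6e_{3,i}-k^3=3k^2\delta_i+(2k+K_i)\delta_i^2-3(k+\delta_i)q_i+2\sum_jz_{ij}^3 .
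\end{equation}
We multiply by $c_i$ and average. The estimates above give $|6\,\overline{c\,e_3}-\bar ck^3|\le|\bar c|F$, with
\begin{equation}
F=3(k^2+1)\epsilon+(2|k|+\sqrt d)\epsilon^2+(3|k|+2)\rho .
\label{F}
\end{equation}
For $|A|=3$, $R(A)$ vanishes unless $A$ is linked. The inequality $c_A^2\le\frac13\sum_{j\in A}y_j^3$ shows that the sum of $c_A^2$ over linked triples is at most $Nn^2M_3/6$. We apply the Cauchy-Schwarz inequality to the first sum rule, and keep in $W$ only these triples and the terms $I(\{i\})^2=y_i$. The result is
\begin{equation}
(1+k^2)\xi^2\ge\epsilon^2+\rho^2+\frac{(|k|^3-F)_+^2}{6n^2M_3},
\label{triple}
\end{equation}
where $(\cdot)_+$ is the positive part.

Suppose now that $\xi^2\le5n^{-2/3}$. The first two terms of Eq.~(\ref{triple}) imply $1+k^2\ge n^{2/3}/5$ and $\epsilon,\rho=O(|k|n^{-1/3})$. Then $F/|k|^3=O(n^{-1/3})$, and since $M_3\le1$ the last term implies $k^4=O(n^{4/3})$. The left hand side of Eq.~(\ref{triple}) is therefore bounded, and so are $\epsilon$, $\rho$ and $1/M_3$. With $\bar c^{\,2}\ge M_3/\rho^2$ we have shown that
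\begin{equation}
k^2n^{-2/3},\quad n^{2/3}k^{-2},\quad \epsilon,\quad\rho\quad{\rm and}\quad 1/|\bar c|\quad\mbox{are all }O(1).
\label{apriori}
\end{equation}

Inserting this in Eq.~(\ref{F}) gives the sharper estimate $F/|k|^3=O(\epsilon n^{-1/3}+n^{-2/3})$. Furthermore $y_i^3\le e^{-3K_i^2/d}$ by Eq.~(\ref{basic}). The derivative of this function of $K_i$ is $O(d^{-1/2})=O(n^{-1/3})$, and $k^2/d=O(1)$, so $M_3\le e^{-3k^2/d}[1+O(\epsilon n^{-1/3})]$. Equation (\ref{triple}) becomes
\begin{equation}
(1+k^2)\xi^2\ge1+\frac{k^6e^{3k^2/d}}{6n^2}+\epsilon^2-O(\epsilon n^{-1/3}+n^{-2/3}).
\end{equation}
Completing the square in $\epsilon$ leaves an error $O(n^{-2/3})$, and the term $\xi^2$ on the left is of the same order. After division by $k^2$ we arrive at
\begin{equation}
\xi^2\ge\min_{k>0}\left[\frac1{k^2}+\frac{k^4}{6n^2}\,e^{3k^2/d}\right]-O(n^{-4/3}).
\label{master}
\end{equation}
The choice $k^2=n^{2/3}$ shows that the minimum is below $5n^{-2/3}$, so Eq.~(\ref{master}) also holds when $\xi^2>5n^{-2/3}$. Its two terms correspond to the two competing diagrams found for power law couplings in Ref.~\cite{FF16}. Here they bound the squeezing for all couplings and all times.

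\subsection{Couplings of unlimited range}

Every Ising Hamiltonian satisfies our assumptions with $n=d=N$. Put $s=(3/N)^{1/3}$ and $k^2=Nsv$. Using $1/v\ge2-v$ and $v^3\ge1+3(v-1)$, we find that $Ns$ times the bracket in Eq.~(\ref{master}) is
\begin{equation}
\frac1v+\frac{v^2}2e^{3sv}\ge\frac32+\frac{(v-1)^2}2+\frac{3s}2[1+3(v-1)]\ge\frac32(1+s)-\frac{81}8s^2 .
\end{equation}
Conversely, for equal couplings between all pairs, Eq.~(\ref{upper}) with $d=N-1$, $\Gamma\le d$ and the same $s$ gives $Ns\,\xi^2\le\frac32(1+s)+O(s^2)$. The optimum over all $N(N-1)/2$ couplings is therefore
\begin{equation}
\xi^2_{\rm opt}(N)=\frac12\Big(\frac3N\Big)^{2/3}+\frac3{2N}+O(N^{-4/3}).
\label{KU}
\end{equation}
One-axis twisting attains both terms. Any relative improvement from inhomogeneous couplings is at most of order $N^{-2/3}$.

\subsection{Couplings of finite range}

Consider a ring in which spins interact up to a distance $\ell$, with $N>4\ell$ and $\ell\to\infty$. A linked triple lies in an interval of length $2\ell$, so each spin belongs to at most $3\binom{2\ell}2\le6\ell^2$ of them. We may thus take $d=2\ell$ and $n^2=12\ell^2$ in Eq.~(\ref{master}), where the minimum is at least $\frac12(3/n)^{2/3}$.

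For equal couplings within the range, two spins at distance $g\le2\ell$ have $2\ell-g+O(1)$ common neighbours, and more distant spins have none. Hence $\Gamma=\ell+O(1)$, and we use Eq.~(\ref{upper}) with $s=(3/\ell)^{1/3}$. Together the two bounds give
\begin{equation}
\Big(\frac23\Big)^{1/3}-o(1)\ \le\ \frac{\xi^2_{\rm opt}}{\frac14(3/\ell)^{2/3}}\ \le\ 1+o(1).
\label{range}
\end{equation}
Asymptotically, no coupling pattern lowers the homogeneous value by more than 13\%. The analogue of the fully dimerized chain consists of separate blocks of $\ell+1$ spins. For arbitrary couplings inside the blocks, Eq.~(\ref{master}) with $n=d=\ell$ gives $\xi^2\ge[\frac12-o(1)](3/\ell)^{2/3}$, which is worse than the homogeneous ring by at least a factor of two.

In a fixed dimension $D$, with range $\ell$ in each coordinate and periodic boundaries, we may take $d=(2\ell+1)^D-1$ and $n=(4\ell+1)^D$. Equations (\ref{master}) and (\ref{upper}), with $\Gamma\le d$ and $s=d^{-1/3}$, show that the optimum is of order $\ell^{-2D/3}$ and that homogeneous couplings reach this order.

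\section{Ising model with a limited number of neighbours}
\label{degree}

Finally we allow any graph with at most $d<N$ neighbours per spin and any couplings, and we denote the optimum by $\xi^2_{\rm opt}(N,d)$. We consider $d\to\infty$, where $N$ may depend on $d$ in any way. The result involves the constant
\begin{equation}
C=\min_{s>0}\frac{e^s(e^s-s)}s\approx3.711 .
\label{C}
\end{equation}
The minimum is at the root $s_0\approx0.598$ of $(2s-1)e^s=s^2$. The function in Eq.~(\ref{C}) also results from the approximate formula of Ref.~\cite{Nguyen} for a uniform array with many neighbours. We shall prove that $C/d$ is asymptotically a lower bound for all coupling matrices, and that it is reached whenever $d\ll N^{2/3}$.

\subsection{Arbitrary graphs}

Take any sequence of systems with $d\to\infty$ along which $d\xi^2$ converges to a limit below $4$. Each spin belongs to at most $d^3/2$ linked triples, so Eq.~(\ref{apriori}) applies with $n=d^{3/2}$. Passing to a subsequence, we may assume that $k^2/d\to\kappa\in(0,\infty)$ and that the distribution of the $y_i$ converges weakly to a probability measure $\mu$ on $[0,1]$. In limiting expressions $M_m$ denotes the moments of $\mu$, which are positive by Eq.~(\ref{apriori}).

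We now use the sum rules (\ref{sumrule}) for all $m$. Fix $m\ge2$. By Newton's identities, $m!\,e_{m,i}-K_i^m$ is a polynomial in $K_i$ and the higher power sums of the $z_{ij}$, of degree at most $m-2$ in $K_i$. The higher power sums are bounded in modulus by $u_i$, and $|K_i|\le\sqrt{du_i}$. Since $|c_i|$ times any fixed positive power of $u_i$ is bounded,
\begin{equation}
c_i(m!\,e_{m,i}-K_i^m)=O(d^{m/2-1}),\qquad c_i(K_i^m-k^m)=O(d^{(m-1)/2}|\delta_i|),
\end{equation}
with constants depending on $m$. As $\Delta$ and $1/|\bar c|$ are bounded, $\overline{c\,e_m}$ and $\overline{y\,e_m}$ equal $\bar ck^m/m!$ and $M_1k^m/m!$ up to factors $1+o(1)$.

A given spin belongs to at most $d^m/(m-1)!$ sets of size $m$ with $R(A)\ne0$, since such a set has a common neighbour. It belongs to at most $(m+1)d^m/m!$ sets of size $m+1$ with $I(A)\ne0$, since such a set consists of a spin and $m$ of its neighbours. By $c_A^2\le|A|^{-1}\sum_{j\in A}y_j^{|A|}$, the sums of $c_A^2$ over these two families are at most $Nd^mM_m/m!$ and $Nd^mM_{m+1}/m!$.

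We apply the Cauchy-Schwarz inequality to the first sum rule for odd $m$ and to the second for even $m$, and use $\bar c^{\,2}\le M_1$ in Eq.~(\ref{exactk}). Keeping finitely many terms of $W$, taking the limit, and then letting the number of terms grow, we obtain
\begin{equation}
\lim d\xi^2\ge\sum_{m\ne1}T_m,\qquad
T_m=\frac{\kappa^{m-1}}{m!}\times\begin{cases}M_1/M_{m+1},&m=0,2,4,\dots\\ 1/M_m,&m=3,5,\dots\end{cases}
\label{Tm}
\end{equation}

The shear $\kappa$ is limited by the loss of polarization. From $|z_{ij}|\le1$ and $1-|\cos\theta|\le\sin^2\theta$ we have $|z_{ij}|\le|c_j\sin\theta_{ij}|+\sin^2\theta_{ij}$, and so by Eq.~(\ref{basic})
\begin{equation}
(|K_i|-u_i)_+^2\le u_i\sum_{j\sim i}y_j .
\end{equation}
Let $f$ be continuous on $[0,1]$ and zero near $y=0$, with $0\le f(y)\le1/\ln(1/y)$. Multiplying by $f(y_i)/d$, averaging, and using $\Delta=O(1)$, we get $\kappa\int f\,d\mu\le M_1$. By monotone convergence the same holds for $f=1/\ln(1/y)$, and in particular $\mu$ has no mass at $y=1$. Let $\mathbb E$ be the mean with respect to the probability measure $y\,d\mu/M_1$, and put $u=-\ln y$. Then
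\begin{equation}
\frac1\kappa\ge\mathbb E\,\frac{e^u}u,\qquad \frac1{M_1}\ge\mathbb E\,e^u,\qquad \frac{M_{m+1}}{M_1}=\mathbb E\,e^{-mu}.
\label{constraints}
\end{equation}

It remains to show that no distribution of $u$ brings the sum (\ref{Tm}) below $C$. Write $s=s_0$ and $\kappa_0=se^{-s}$, and define the weights $\pi_m=s^m/[m!(e^s-s)]$ for $m\ne1$. They add up to one, and the equation for $s_0$ is equivalent to $\sum m\pi_m=1-s$. Let $\pi_{\rm o}$ be the sum of the weights with odd $m$, and let $\beta_m=\pi_m+\pi_{m+1}$. Concavity of the logarithm gives
\begin{equation}
\ln\frac{\sum T_m}C\ge\sum_{m\ne1}\pi_m\ln\frac{T_m}{C\pi_m}
=s\ln\frac{\kappa_0}\kappa+\pi_{\rm o}\ln\frac{e^{-s}}{M_1}-\sum_{m=2,4,\dots}\beta_m\ln\mathbb E\,e^{-m(u-s)} .
\end{equation}
In the first two terms we use Eq.~(\ref{constraints}) and Jensen's inequality, and in the others $-\ln v\ge1-v$. The right hand side is then at least $\mathbb E\,\psi(u)$, where
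\begin{equation}
\psi(u)=(s+\pi_{\rm o})(u-s)-s\ln\frac us+\sum_{m=2,4,\dots}\beta_m\left[1-e^{-m(u-s)}\right].
\end{equation}
We have $\psi(s)=0$ and $\psi'(s)=s-1+\sum m\pi_m=0$. Since $v^2e^{-v}\le4e^{-2}$ for $v>0$ and $\beta_m\le(1+s/3)s^m/m!$,
\begin{equation}
u^2\psi''(u)=s-\sum_{m=2,4,\dots}\beta_me^{ms}(mu)^2e^{-mu}\ge s-\frac4{e^2}\Big(1+\frac s3\Big)\left[\cosh(se^s)-1\right].
\end{equation}
With $0.59<s<0.6$ and $se^s<1.1$, the subtracted term is below $0.55\times1.2\times0.67<0.45$. Thus $\psi$ is convex, $\psi\ge0$, and $\sum T_m\ge C$. Since the sequence was arbitrary, we have proved that, uniformly in $N$,
\begin{equation}
\xi^2_{\rm opt}(N,d)\ge\frac{C-o(1)}d .
\label{lowerd}
\end{equation}

\subsection{Hypercubic and random graphs}

On a periodic hypercubic lattice $r_{ij}\le2$, so $\Gamma=O(1/d)$, and Eq.~(\ref{upper}) with $s=s_0$ matches Eq.~(\ref{lowerd}). In high dimension the homogeneous lattice is therefore asymptotically optimal among all graphs with the same coordination number.

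For general $N$ we use a random graph. Put $\Lambda=d^3/N^2$ and label the spins by $\mathbb Z_N$. Form a set $S$ by including each pair $\{a,-a\}$ with $a\ne-a$ independently with probability $p=(d-d^{2/3})/N$, and let $i\sim j$ if $i-j\in S$. Every spin has $|S|$ neighbours. The variance of $|S|$ is at most $2d$, so $d-3d^{2/3}\le|S|\le d$ with probability $1-O(d^{-1/3})$.

Two spins separated by $g\ne0$ have $\sum_aZ_a$ common neighbours, where $Z_a=1$ if $a$ and $a-g$ both lie in $S$, and $Z_a=0$ otherwise. Split this sum as $r'(g)+r''(g)$, where $r''$ contains the terms with $2a=g$. There are at most two of these and $\sum_gr''(g)\le|S|$, so $\sum_gr''(g)^3\le4|S|$.

Each term of $r'(g)$ has mean at most $p^2$ and shares a random pair with at most eight terms. In the mean of $r'(g)^3$ we sort the triples of terms according to whether they form three, two or one independent groups. This bounds the mean by $\nu^3+O(\nu^2+\nu)$, with $\nu=Np^2\le d^2/N$. The mean of $d^{-3}\sum_{g\neq0}r'(g)^3$ is thus at most $\Lambda+O(\sqrt{\Lambda/d}+1/d)$.

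By Markov's inequality, this sum is at most $1+d^{-1/4}$ times its mean with probability at least $d^{-1/4}/2$. For large $d$ this exceeds the probability that $|S|$ is outside its range. Minkowski's inequality then shows that there is a graph with $[1-o(1)]d$, and at most $d$, neighbours per spin and with
\begin{equation}
\Gamma\le\Lambda+o(1+\Lambda).
\end{equation}

We insert this in Eq.~(\ref{upper}), with $s=s_0$ if $\Lambda\to0$ and $s=(3/\Lambda)^{1/3}$ if $\Lambda\to\infty$. The results match the lower bounds (\ref{lowerd}) and (\ref{KU}), and we obtain
\begin{equation}
\xi^2_{\rm opt}(N,d)=[1+o(1)]\times
\begin{cases}C/d,& d/N^{2/3}\to0,\\[3pt] \frac12(3/N)^{2/3},& d/N^{2/3}\to\infty.\end{cases}
\label{final}
\end{equation}
The choice $s=\min(1,\Lambda^{-1/3})$ shows that the optimum is of order $1/d+N^{-2/3}$ also between the two regimes.

The condition in the second line of Eq.~(\ref{final}) is necessary. If $d\le\gamma N^{2/3}$ with a constant $\gamma\ge1$, we apply Eq.~(\ref{master}) with $n=N$ and with $\gamma N^{2/3}$ in place of $d$. It gives $N^{2/3}\xi^2\ge\min_{v>0}[1/v+v^2e^{3v/\gamma}/6]-o(1)$, and this minimum is strictly larger than $3^{2/3}/2$.

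\section{Conclusion}

We have determined how much squeezing can be gained by designing the couplings of an Ising Hamiltonian. The dimerized chain of Wang, S\o rensen and M\o lmer is the best of all chains. Its advantage does not extend to the honeycomb, square, diamond or hypercubic lattices, where homogeneous couplings are exactly optimal, and for long-range interactions a division into separate blocks is worse than homogeneous coupling.

With no restriction on the couplings, the Kitagawa-Ueda value is the asymptotic limit of the whole Ising model. It can be reached with a vanishing fraction of the bonds, since any $d\gg N^{2/3}$ suffices. With fewer neighbours the optimum is $3.711/d$ to leading order, whereas fully connected blocks with the same number of bonds only give a value of order $d^{-2/3}$.

Our bounds assume an initial polarization perpendicular to the Ising axis, no external fields, and a measurement of the unweighted collective spin. We have not determined the exact constant in Eq.~(\ref{range}) or in the crossover $d\sim N^{2/3}$, nor whether one-axis twisting is exactly optimal at a given finite $N$.

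\end{document}
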